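\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=150mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Critical well-posedness for the NLS on Zoll manifolds]{Critical well-posedness for the nonlinear Schr\"odinger equation on spheres and Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
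We consider the nonlinear Schr\"odinger equation (NLS) with a possibly non-algebraic nonlinearity $|u|^\alpha u$ on a sphere, or more generally on a Zoll manifold, of dimension $d\geq 2$. Under the usual smoothness restriction, we prove local well-posedness in the scaling-critical Sobolev space for all $\alpha>\frac83$ if $d=2$ and for all $\alpha>2$ if $d\geq3$. For the remaining powers we prove well-posedness in $H^s$ for $s>\frac14$ and $s>\frac{d-2}{2}$, respectively. On the round sphere the first Picard iterate is unbounded below each of these thresholds.

As in the works of Kwak and Kwon on tori and of Luo on waveguide manifolds, we treat $|u|^\alpha$ as a potential. Their estimates for this potential rest on the Galilean symmetry, which a sphere does not have. We replace them by a scale-invariant trace inequality, which measures one Schr\"odinger wave against the mass density of another.
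\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\pt_t+\Delta)u=\pm F(u),\qquad F(u):=|u|^\alpha u,\qquad \alpha>0,
\end{equation}
on a Zoll manifold $M$ of dimension $d\geq2$. This is a closed Riemannian manifold whose geodesics are all closed with the same least period, the basic example being the round sphere $\Sp^d$. Put
\[
\alpha_d:=\begin{cases}8/3,&d=2,\\ 2,&d\geq3,\end{cases}\qquad
s_c:=\frac d2-\frac2\alpha,\qquad
s_*:=\frac d2-\frac{2}{\max\{\alpha,\alpha_d\}}.
\]
Thus $s_*=\max\{s_c,\frac{d-2}2,\frac14\}$, and $s_*$ is the scaling-critical index $s_c$ when $\alpha\geq\alpha_d$. Our main result reads as follows; the space $Y^s$ is defined in Section \ref{sec:not}.

\begin{theorem}\label{main}
Suppose that either $s>s_*$, or $\alpha>\alpha_d$ and $s=s_c$. If $\alpha$ is not an even integer, suppose also that $s<1+\alpha$. Then every $u_0\in H^s(M)$ has a neighborhood $\mathcal U$ and a time $T\in(0,1]$ such that, for each $f\in\mathcal U$, \eqref{nls} has a unique solution $u\in C([0,T];H^s)\cap Y^s([0,T])$ with $u(0)=f$. The map $f\mapsto u$ is continuous from $\mathcal U$ to $C([0,T];H^s)$ and Lipschitz with respect to the $L^2$-norms. If $s>s_*$, then $T$ depends only on $\|u_0\|_{H^s}$. For small data one can take $T=1$, and
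\begin{equation}\label{tangent}
\sup_{0\leq t\leq1}\|u(t)-e^{it\Delta}f\|_{H^s}\lesssim\|f\|_{H^s}^{1+\alpha}.
\end{equation}
\end{theorem}

No iteration argument can go below $s_*$:

\begin{theorem}\label{sharp}
Let $M=\Sp^d$, $\alpha>0$, $T>0$ and $s<s_*$. There is no constant $C$ such that
\begin{equation}\label{picard}
\Big\|\int_0^Te^{-it\Delta}F(e^{it\Delta}f)\,dt\Big\|_{H^s}\leq C\|f\|_{H^s}^{1+\alpha}\qquad\text{for all }f\in C^\infty(\Sp^d).
\end{equation}
In particular, \eqref{picard} fails in the critical space whenever $\alpha<\alpha_d$.
\end{theorem}

\subsubsection*{Background and motivation}
On a general compact manifold, the Strichartz estimates of Burq, G\'erard and Tzvetkov \cite{BGT04} lose derivatives and lead to well-posedness for $s>\frac d2-\frac1{\max\{\alpha,2\}}$. The same authors found that on spheres some loss is unavoidable, because eigenfunctions can concentrate on a closed geodesic \cite{BGT02}. Using multilinear eigenfunction estimates, they solved the cubic equation on $\Sp^2$ for $s>\frac14$ and subquintic equations in the energy space of $\Sp^3$ \cite{BGT05a,BGT05b}. The first critical result is due to Herr \cite{Herr}, who treated the quintic equation in $H^1$ on three-dimensional Zoll manifolds. Other algebraic powers were studied by Yang \cite{Yang} and Zhao \cite{Zhao}. More recently, Huang and Sogge \cite{HS} identified the optimal exponents in the $L^p_{t,x}$ Strichartz estimates on Zoll manifolds, and ill-posedness for general powers on $\Sp^2$ was investigated in \cite{QSZZ}.

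The critical results just mentioned expand the nonlinearity as a product, so they require $\alpha$ to be an even integer. On tori this restriction was lifted by Lee \cite{Lee} for a range of powers, and by Kwak and Kwon \cite{KK} in the whole mass-supercritical regime. Luo \cite{Luo} developed an anisotropic version of their method and obtained critical small data scattering on $\R^m\times\T^n$. To our knowledge, the corresponding problem on spheres was open for every non-algebraic power, and it was not known for which powers a critical theory should exist. Theorems \ref{main} and \ref{sharp} answer both questions, up to the single value $\alpha=\alpha_d$.

\subsubsection*{Challenges and strategies}
We take our scheme from \cite{Luo}, which builds on \cite{KK}. One regards $|u|^\alpha$ as a potential, bounds $\int|u|^\alpha|v|^2\,dxdt$ for waves $v$ that are merely in $L^2$, and runs a contraction in an $L^2$-metric on a ball of the critical space. In those papers the bound comes from Galilean transformations and from Besov norms of the potential with a small amount of regularity. Neither is usable on a sphere. There is no Galilean symmetry, and $|v|^2$ can converge to the length measure of a great circle, on which such a Besov function has no trace. Nor can one place $u$ in $L^\alpha_tL^\infty_x$: zonal harmonics rule out a critical estimate in that space for all $\alpha<4$.

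We therefore read $|v|^2\,dxdt$ as a measure and prove the trace inequality
\begin{equation}\label{introtrace}
\int_0^1\!\!\int_M|e^{it\Delta}f|^q\,|e^{it\Delta}g|^2\,dxdt\lesssim\|f\|_{H^{\frac d2-\frac2q}}^q\|g\|_{L^2}^2,\qquad q>\alpha_d.
\end{equation}
Since the range of $q$ is open and $q>2$, real interpolation sums the dyadic pieces of $f$. No gain from frequency separation is needed, and this is why we can do without the Galilean symmetry.

For a single dyadic piece we measure $v$ anisotropically. After a splitting into directions, its spectral components are bounded in $L^\infty_{x_1}L^2_{x'}$, so their densities behave like one-dimensional measures. Combined with Bourgain's estimate for quadratic exponential sums, used on frequency windows as in \cite{Herr}, this gives \eqref{introtrace} for $d\geq3$. On surfaces it only gives $q>4$, and two further steps are required. We first reach $q=\frac83$ with an $\ve$-loss by an angular decomposition. This step is inspired by \cite{HS}, where the exponent $\frac{14}3=\frac83+2$ appears, and uses the broad--narrow inequality of Bourgain and Guth \cite{BG}. The new difficulty is that the frequency of $v$ is unrestricted. We then remove the loss by a weighted form of Bourgain's level set argument \cite{B89,B93}.

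Finally, the measure $|v|^2\,dxdt$ is too singular for the usual fractional chain rules. We use a pointwise substitute, which is the reason for the local maximal functions appearing below.

\subsubsection*{Some final remarks}

\begin{remark}
We do not treat the endpoint $s=s_*$ for $\alpha\leq\alpha_d$. Also, Theorem \ref{sharp} concerns the perturbative theory. It does not exclude weaker notions of well-posedness for $s_c\leq s<s_*$.
\end{remark}

\begin{remark}
For $d\geq5$ we have $s_*>1$ for every $\alpha$. Hence on $\Sp^d$ no power can be handled by iteration in the energy space. This contrasts with $\T^d$, where even the energy-critical equation is globally well-posed \cite{Kwak}. An instability in $H^1(\Sp^6)$ was found in \cite{BGT05b}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses the geometry only through the spectral property \eqref{spec} below. It therefore applies to all spherical space forms as well.
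\end{remark}

\section{Notation}\label{sec:not}

We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $M$ and on the exponents, including an arbitrarily small $\ve>0$. We set $\T=\R/2\pi\Z$. The frequencies $K,N,R$ range over $\{1,2,4,\dots\}$.

\subsubsection*{Fixed numbers and functions}
Let $s$ be as in Theorem \ref{main}; note that $s>0$. Fix a non-integer $\sigma>\max\{1,s\}$ such that $F\in C^\sigma_{\rm loc}$, and an even integer $m>\sigma$. Put $s(q):=\frac d2-\frac2q$. We also fix a Schwartz function $\varphi\geq0$ on $\R$ with $\varphi\geq1$ on $[-1,1]$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$.

\subsubsection*{Spectral projectors}
If the geodesics have period $2\pi$, the spectrum of $-\Delta$ lies within a bounded distance of $\{(k+\beta/4)^2:k\in\N\}$ for some integer $\beta$, see \cite{Wei,CdV}. Multiplying the metric by a constant only rescales $t$ and $u$ in \eqref{nls}. We may thus assume that
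\begin{equation}\label{spec}
\operatorname{Spec}(-\Delta)\subset\bigcup_{k\geq1}[k^2-C,k^2+C].
\end{equation}
Assign each eigenvalue to a nearest square $k^2$, $k\geq1$, and let $\Pi_k$ be the resulting orthogonal projectors. We write
\[
u_N=P_Nu:=\sum_{N/2<k\leq N}\Pi_ku,\qquad u_{\leq K}:=\sum_{N\leq K}u_N .
\]

\subsubsection*{Local maximal functions}
With a small constant $r_1=r_1(M)>0$, define
\[
u_N^*(x):=\max_{0\leq j\leq m}\ \sup_{\dist(x,y)\leq r_1/N}N^{-j}|\nabla^ju_N(y)|,\qquad W[u]:=\sum_Nu_N^*.
\]
For $q\geq2$, the Sobolev embedding on balls gives, in local coordinates,
\begin{equation}\label{sob}
u_N^*(x)^q\lesssim\sum_{|\gamma|\leq m+d}\int_{|h|\leq Cr_1}\big|N^{-|\gamma|}\pt^\gamma u_N(x+h/N)\big|^q\,dh.
\end{equation}
From \eqref{sob} and the definition, respectively, we get
\begin{equation}\label{bern}
\|u_N^*\|_{L^2}\lesssim\|u_N\|_{L^2},\qquad\|u_N^*\|_{L^\infty}\lesssim N^{d/q}\|u_N^*\|_{L^q}.
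\end{equation}

\subsubsection*{Function spaces and their properties}
For $I=[a,b]\subset[0,1]$ and a right-continuous $u:I\to L^2(M)$, let
\begin{gather*}
\|u\|_{V(I)}^2:=\sup_{t\in I}\|u(t)\|_{L^2}^2+\sup_{t_0<\dots<t_n}\sum_{j=1}^n\|e^{-it_j\Delta}u(t_j)-e^{-it_{j-1}\Delta}u(t_{j-1})\|_{L^2}^2,\\
\|u\|_{Y^s(I)}^2:=\sum_NN^{2s}\|u_N\|_{V(I)}^2 .
\end{gather*}
Then $\|u\|_V\leq\|u\|_{Y^s}$, $\|e^{it\Delta}f\|_{Y^s}\sim\|f\|_{H^s}$ and $Y^s\cap C(I;L^2)\subset C(I;H^s)$. We write $\mathcal IG(t):=\int_a^te^{i(t-t')\Delta}G(t')\,dt'$, and solutions of \eqref{nls} are understood in the Duhamel sense.

\begin{lemma}[Decomposition and duality, {\cite[Sec. 2]{HHK}}]\label{V}
\leavevmode
\begin{itemize}
\item[(i)] If $\|v\|_V\leq1$, then $v=\sum_{n\geq0}v^{(n)}$ on $[a,b)$, where $\|v^{(n)}\|_{L^\infty L^2}\lesssim2^{-n}$ and $v^{(n)}$ is a free solution on each of $O(4^n)$ intervals partitioning $[a,b)$.
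\item[(ii)] For $G\in L^1(I;L^2)$ we have $\|\mathcal IG\|_V\lesssim\sup_{\|v\|_V\leq1}|\int_{I\times M}G\bar v\,dxdt|$.
\end{itemize}
\end{lemma}

\section{Some preliminary tools}

\subsection{Exponential sums}
Given $R$ and $t\in\T$, use Dirichlet's theorem to write $\frac t{2\pi}=\frac ar+\eta$ with $1\leq r\leq R$, $(a,r)=1$ and $|\eta|<\frac1{rR}$, taking $r$ and then $|\eta|$ minimal. Set
\[
\Phi(t):=R\,r^{-1/2}(1+R^2|\eta|)^{-1/2}.
\]

\begin{lemma}\label{arith}
\leavevmode
\begin{itemize}
\item[(i)] For $p>4$ and any interval $J$ of length $R$,
\[
\Big\|\sum_{k\in J\cap\Z}c_ke^{-ik^2t}\Big\|_{L^p(\T)}\lesssim R^{\frac12-\frac2p}\|c\|_{\ell^2}.
\]
\item[(ii)] For $\beta\in C_c^\infty(\R)$ we have $\sup_{y\in\R}|\sum_k\beta(k/R)e^{-ik^2t+iky}|\lesssim\Phi(t)$.
\item[(iii)] For all $n,\kappa\in\Z$, the equation $k^2+l^2=n$ has $O(R^\ve)$ integer solutions with $|k|\leq R$. The system $k_1^2+k_2^2+l^2=n$, $k_1+k_2+l=\kappa$ has $O(R^\ve)$ integer solutions with $|k_1|,|k_2|\leq R$.
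\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is due to Bourgain \cite{B89}; see \cite[Lem. 3.1]{Herr} for arbitrary intervals. Part (ii) is \cite[Lem. 3.18]{B93}. We recall the proof of (iii) from \cite{B93,BGT05a}. If $n\leq100R^4$, use the divisor bound for the forms $X^2+Y^2$ and $X^2+3Y^2$, together with the identity $(3l-\kappa)^2+3(k_1-k_2)^2=6n-2\kappa^2$. Otherwise $[n-2R^2,n]$ contains at most one square. Then $|l|$ is determined, and the divisor bound applies to the remaining variables.
\end{proof}

The next lemma is a version of the major arc estimate in \cite{B89}.

\begin{lemma}\label{major}
For each $\ve>0$ there is $\delta>0$ such that, for $2\leq D\leq R^\delta$ and $0\leq e\in L^2(\T)$,
\[
\iint\Phi(t-t')e(t)e(t')\,dtdt'\lesssim D^\ve\|e\|_{L^1}\|e\|_{L^2}+RD^{-3}\|e\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
The region $\Phi\leq RD^{-3}$ is acceptable. The rest is covered by the $O(\log^2D)$ sets $A_{Q,S}$ on which $Q\leq r<2Q$ and $S\leq1+R^2|\eta|<2S$, where $Q,S$ are dyadic and $QS\leq D^6$. On $A_{Q,S}$ we have $\Phi\leq R(QS)^{-1/2}$. Moreover,
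\[
1_{A_{Q,S}}(t)\leq G(t):=\sum_{Q\leq r<2Q}\sum_{a\in\Z}\varphi\Big(\frac{R^2}{2S}\Big(\frac t{2\pi}-\frac ar\Big)\Big),\qquad|\widehat G(n)|\lesssim\frac{QS}{R^2}\,d_Q(n)1_{|n|\leq R^2},
\]
where $d_Q(n)$ counts the divisors of $n$ in $[Q,2Q)$. Fix an integer $j\geq20/\ve$ and let $\delta=\frac1{3j}$, so that $Q^j\leq R^2$. By the divisor bound, $O(L^{1/j})$ tuples $(r_1,\dots,r_j)$ have least common multiple $L$. Hence
\[
\sum_{|n|\leq R^2}d_Q(n)^j\leq\sum_{Q\leq r_1,\dots,r_j<2Q}\Big(\frac{2R^2}{\operatorname{lcm}(r_1,\dots,r_j)}+1\Big)\lesssim R^2Q .
\]
So $d_Q(n)>D^\ve$ for only $O(R^2QD^{-20})$ of these $n$, and always $d_Q(n)\leq Q$. Plancherel's theorem gives
\[
\iint1_{A_{Q,S}}(t-t')e(t)e(t')\,dtdt'\lesssim QS\big(R^{-2}D^\ve\|e\|_{L^2}^2+D^{-8}\|e\|_{L^1}^2\big).
\]
Take the geometric mean with the trivial bound $\|e\|_{L^1}^2$, multiply by $R(QS)^{-1/2}$, and sum over $Q$ and $S$.
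\end{proof}

\subsection{Oscillatory integrals}\label{sec:osc}
We work in normal coordinates centered at an arbitrary point of $M$. Let $r_0>0$ be small, and let $B$ be a ball centered at $0$ whose radius is much smaller than $r_0$. For $x\in4B$, $\omega\in\Sp^{d-1}$ and $k\in\Z\setminus\{0\}$ define
\[
\phi(x,\omega):=\dist(x,r_0\omega),\qquad T_kg(x):=|k|^{\frac{d-1}2}\int_{\Sp^{d-1}}e^{ik\phi(x,\omega)}g(\omega)\,d\omega .
\]
We have $\nabla_x\phi(0,\omega)=-\omega$. After shrinking $B$, the map $\nabla_x\phi(x,\cdot)$ is as close to $\omega\mapsto-\omega$ in any fixed $C^j$-norm as we wish. This is the only property of $\phi$ used in our estimates for $T_k$, so they hold equally for $-\phi$. By \emph{nonstationary phase} we mean the bound $|\int\chi e^{i\Psi}dx|\lesssim_A(1+\Lambda)^{-A}$, valid for $\chi\in C_c^\infty$ when $|\nabla\Psi|\gtrsim\Lambda$ and all derivatives of $\Psi$ are $O(\Lambda)$.

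\begin{lemma}\label{basic}
The following estimates hold on $2B$.
\begin{itemize}
\item[(i)] The kernel of $T_kT_k^*$ is $O\big(|k|^{d-1}(1+|k||x-x'|)^{-\frac{d-1}2}\big)$.
\item[(ii)] For every ball $B_\rho$ of radius $\rho>0$ we have $\int_{B_\rho\cap2B}|T_lg|^2dx\lesssim\rho\|g\|_{L^2}^2$.
\item[(iii)] $\|\sum_{l\geq1}T_lg_l\|_{L^2(2B)}^2\lesssim\sum_l\|g_l\|_{L^2}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $(\phi(x,\omega)-\phi(x',\omega))/|x-x'|$ is a small smooth perturbation of a height function on $\Sp^{d-1}$. So (i) follows from stationary phase.

For (ii) we may assume that $\omega_1\geq d^{-1/2}$ on the support of $g$. Fix $x_1$ and use nonstationary phase in the other variables, with $\Lambda=|l||\omega-\omega'|$. Schur's test then gives $\sup_{x_1}\int|T_lg|^2dx_2\cdots dx_d\lesssim\|g\|_{L^2}^2$. Now integrate in $x_1$.

For (iii), use nonstationary phase with $\Lambda=|l\omega-l'\omega'|$, and Schur's test on the union of the spheres $l\,\Sp^{d-1}$ with their surface measures.
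\end{proof}

Let $\nu$ be a measure on $2B$ with $\nu(B_\rho)\lesssim\rho$ for all balls, and let $q\geq2$. By Young's inequality, $\|T_k\|^2_{L^2\to L^q(\nu)}$ is at most the supremum in $x$ of the $L^{q/2}(d\nu(x'))$-norm of the kernel in (i); compare \cite{Mat}. Summing over dyadic annuli, we obtain
\begin{align}
\int|T_kf|^q\,d\nu&\lesssim|k|^{\frac{(d-1)q}2-1}\|f\|_{L^2}^q&&\text{if }(d-1)q>4,\label{frost}\\
\int|T_kf|^2\,d\nu&\lesssim|k|^{\frac12}\|f\|_{L^2}^2&&\text{if }d=2.\label{frost2}
\end{align}

We next represent all spectral clusters by the one phase function $\phi$. This will allow us to compare the directions of waves whose frequencies are very different.

\begin{lemma}\label{rep}
Let $r_0$ and $B$ be small enough, let $A\in\N$, and let $\Omega\subset\Sp^{d-1}$ be any cap of angular radius $\frac{5\pi}8$. If $f=\Pi_kf$, then on $2B$
\begin{equation}\label{repf}
f(x)=\sum_\pm T_{\pm k}\big(g^\pm(x,\cdot)\big)(x),\qquad\|g^\pm\|_{C^A(2B;L^2(\Omega))}\lesssim\|f\|_{L^2},
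\end{equation}
with $g^\pm(x,\cdot)$ supported in $\Omega$.
\end{lemma}

\begin{proof}
Any function $h$ with $\|h\|_{C^A}\lesssim k^{-A}\|f\|_{L^2}$ has such a representation, with $g^-=0$ and $g^+=k^{-\frac{d-1}2}e^{-ik\phi}h\,1_\Omega/|\Omega|$. In particular we may assume that $k$ is large.

We use Sogge's parametrix \cite[Lem. 5.1.3]{Sogge}; see also \cite[Sec. 2]{BGT05b}. There is a Schwartz function $\zeta$ with $\zeta(0)=1$ such that
\[
\zeta(\sqrt{-\Delta}-k)\tilde f(x)=k^{\frac{d-1}2}\int e^{ik\dist(x,y)}a_k(x,y)\tilde f(y)\,dy+O_{C^A}(k^{-A}\|\tilde f\|_{L^2}).
\]
The amplitudes $a_k$ are bounded in $C^\infty$ and are supported where $\dist(x,y)$ is comparable to a small constant $\ve_0$. By \eqref{spec}, $f=\zeta(\sqrt{-\Delta}-k)\tilde f$ with $\|\tilde f\|_{L^2}\lesssim\|f\|_{L^2}$. It remains to treat the integral. We take $r_0\ll\ve_0$. By a partition of unity we may assume that $y/|y|$ lies in a small cap $\Omega'$ and that, for one choice of sign, a neighborhood of $\pm\Omega'$ lies in $\Omega$. Let $b$ be a cutoff supported in that neighborhood and equal to $1$ near $\pm\Omega'$. Consider
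\[
\psi(x,y,\omega):=\dist(y,r_0\omega)\pm\phi(x,\omega).
\]
As $r_0\to0$, we have
\begin{equation}\label{lim}
r_0^{-1}\big(\dist(y,r_0\omega)-|y|\big)\to-\omega\cdot y/|y|\qquad\text{in }C^\infty .
\end{equation}
Since $\phi(0,\cdot)$ is constant, $\psi(x,y,\cdot)$ has exactly one critical point on $\operatorname{supp}b$ for small $x$, and it is nondegenerate. By the triangle inequality, it is the point where the geodesic from $y$ through $x$ enters (sign $+$) or leaves (sign $-$) the ball of radius $r_0$. The critical value is $\dist(x,y)$. By stationary phase, the function
\[
J(x,y):=k^{\frac{d-1}2}\int e^{ik(\psi(x,y,\omega)-\dist(x,y))}b(\omega)\,d\omega
\]
and its reciprocal are bounded in $C^\infty$. Our integral equals $T_{\pm k}(g^\pm(x,\cdot))(x)$ with
\[
g^\pm(x,\omega):=b(\omega)\,k^{\frac{d-1}2}\int e^{ik\dist(y,r_0\omega)}\frac{a_k(x,y)}{J(x,y)}\tilde f(y)\,dy .
\]
By \eqref{lim}, the mixed Hessian of this phase in $(\omega,y/|y|)$ is nondegenerate. H\"ormander's $L^2$-estimate \cite[Thm. 2.1.1]{Sogge}, applied on each sphere $|y|=\text{const}$, gives the required bound for $g^\pm$ and its $x$-derivatives.
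\end{proof}

\subsection{A pointwise chain rule}
Fix a finite partition of unity $(\chi_a)$ subordinate to coordinate charts. Choose $\theta\in C_c^\infty(\R^d)$ with integral $1$, vanishing moments of orders $1,\dots,m$, and support in a ball of radius $c\ll r_1$. Put $\theta_K=K^d\theta(K\cdot)$ and $S_KG:=\sum_a\chi_a\,(\theta_K*G)$, each convolution being taken in its own chart.

\begin{lemma}\label{chain}
For $G=F(u_{\leq K})$ we have, at every point of $M$,
\[
|G-S_KG|+K^{-m}|(1-\Delta)^{m/2}S_KG|\lesssim W[u]^\alpha\sum_{N\leq K}(N/K)^\sigma u_N^* .
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $A=\sum_{N\leq K}u_N^*(x)$, which we may assume to be positive. Define $\lambda\in[1,K]$ by $A\lambda^\sigma=\sum_{N\leq K}N^\sigma u_N^*(x)$. On the coordinate ball of radius $c/K$ about $x$, H\"older's inequality gives
\[
|\pt^\gamma u_{\leq K}|\lesssim\sum_{N\leq K}N^{|\gamma|}u_N^*(x)\leq A\lambda^{|\gamma|}\qquad(|\gamma|<\sigma),
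\]
and the $C^\sigma$-seminorm of $u_{\leq K}$ is $O(A\lambda^\sigma)$. Thus $y\mapsto A^{-1}u_{\leq K}(x+y/\lambda)$ is bounded in $C^\sigma(|y|\leq c\lambda/K)$. Since $\sigma>1$ and $F\in C^\sigma_{\rm loc}$, so is its composition with $F$. By homogeneity,
\[
G(x+h)=p(h)+O\big(A^{1+\alpha}(\lambda/K)^\sigma\big)\qquad(|h|\leq c/K),
\]
where $p$ is a polynomial of degree less than $\sigma$, with $p(0)=G(x)$ and with coefficients $O(A^{1+\alpha}\lambda^\sigma)$. As $\theta_K*p=p$, we get
\[
|\pt^\gamma(\theta_K*G)(x)-\pt^\gamma p(0)|\lesssim K^{|\gamma|}A^{1+\alpha}(\lambda/K)^\sigma\qquad(|\gamma|\leq m).
\]
Because $m>\sigma$, both terms in the statement are $O(A^{1+\alpha}(\lambda/K)^\sigma)$, which is the claim.
\end{proof}

\section{The $Z$-space}

We call a function $\mathbf v$ on $I\times M$ \emph{admissible} if $\mathbf v=|v|$ or $\mathbf v=v_N^*$ for some $N$ and some $v$ with $\|v\|_{V(I)}\leq1$. The potential will be measured by the quasi-norm
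\[
\|w\|_{Z(I)}:=\sup_{\mathbf v\text{ admissible}}\Big(\int_{I\times M}W[w]^\alpha\,\mathbf v^2\,dxdt\Big)^{1/\alpha}.
\]
The following strengthening of \eqref{introtrace} is the central estimate of the paper. It is proved in Section \ref{sec:multi}.

\begin{proposition}[Trace inequality]\label{trace}
For $q>\alpha_d$ and every admissible $\mathbf v$,
\[
\int_{I\times M}W[w]^q\,\mathbf v^2\,dxdt\lesssim\|w\|_{Y^{s(q)}(I)}^q .
\]
\end{proposition}

\begin{corollary}\label{Z}
We have $\|w\|_{Z(I)}\lesssim|I|^{\gamma}\|w\|_{Y^s(I)}$ with $\gamma\geq0$, and $\gamma>0$ if $s>s_*$. For fixed $w\in Y^s(I)$ and subintervals $J\subset I$, we have $\|w\|_{Z(J)}\to0$ as $|J|\to0$.
\end{corollary}

\begin{proof}
If $s=s_c$ and $\alpha>\alpha_d$, take $q=\alpha$. If $s>s_*$, choose $q>\max\{\alpha,\alpha_d\}$ with $s(q)\leq s$, and use H\"older's inequality with $\int_{I\times M}\mathbf v^2\lesssim|I|$. For the last claim, $w-w_{\leq K}$ tends to zero in $Y^s$, while $W[w_{\leq K}]$ is bounded for each $K$.
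\end{proof}

\section{Multilinear estimates}\label{sec:multi}

We first prove the trace inequality for the model waves
\begin{equation}\label{model}
w=\sum_{R/2<k\leq R}e^{-ik^2t}T_kf_k,\qquad v=\sum_le^{-il^2t}T_lg_l .
\end{equation}
Here $l$ runs over finitely many nonzero integers of one sign, $\sum\|f_k\|_{L^2}^2\leq1$ and $\sum\|g_l\|_{L^2}^2\leq1$. If $d=2$, we also require that the $f_k$ be supported in an arc $\tau_0$ of length $10^{-2}$, and the $g_l$ in the concentric arc of length $\frac{5\pi}4$. Our goal is
\begin{equation}\label{goal}
\int_{\T\times B}|w|^q|v|^2\,dxdt\lesssim R^{\frac{qd}2-2},\qquad q>\alpha_d .
\end{equation}
Define
\[
U(t,x):=R^2\int_{|h|\leq R^{-2}}|v(t+h,x)|^2\,dh,\qquad d\mu:=1_B\,U\,dxdt,\qquad\nu:=\sum_l|T_lg_l|^2 .
\]
By the Sobolev embedding on time intervals of length $R^{-2}$, the left side of \eqref{goal} is $\lesssim\int(|w|^q+|R^{-2}\pt_tw|^q)\,d\mu$. As $R^{-2}\pt_tw$ is again a model wave, it suffices to bound $\int|w|^qd\mu$. Lemma \ref{basic} gives
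\begin{equation}\label{mass}
\int_{B_\rho\cap B}\nu\,dx\lesssim\rho,\qquad\sup_t\int_BU(t,x)\,dx\lesssim1 .
\end{equation}
We distinguish two regimes:
\begin{itemize}
\item[(I)] $d\geq3$ and $q>2$, or $d=2$ and $q>4$;
\item[(II)] $d=2$ and $\frac83<q\leq4$.
\end{itemize}

\subsection{Estimation in Regime I}

\begin{lemma}\label{regI}
In every dimension we have
\begin{equation}\label{U}
\|U(\cdot,x)\|_{L^{p/2}(\T)}\lesssim R^{1-\frac4p}\nu(x),\qquad p>4 .
\end{equation}
In Regime I we have $\int|w|^qd\mu\lesssim R^{\frac{qd}2-2}$.
\end{lemma}

\begin{proof}
Let $v^j$ be the part of $v$ with $jR<|l|\leq(j+1)R$, and let $\varphi_R=R^2\varphi(R^2\cdot)$. If $|j-j'|\geq2$, all time frequencies of $v^j\overline{v^{j'}}$ exceed $R^2$ in modulus. Hence
\[
U\leq\varphi_R*_t|v|^2\leq3\,\varphi_R*_t\sum_j|v^j|^2,
\]
and \eqref{U} follows from Lemma \ref{arith} (i).

Now take $p=q+2>4$. H\"older's inequality in $t$, \eqref{U} and Lemma \ref{arith} (i) give
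\[
\int|w|^qd\mu\lesssim R^{\frac q2-1}\int_B\Big(\sum_k|T_kf_k|^2\Big)^{q/2}\nu\,dx .
\]
Since $(d-1)q>4$, Minkowski's inequality and \eqref{frost} bound the last integral by $CR^{\frac{(d-1)q}2-1}$.
\end{proof}

\subsection{Estimation in Regime II}
Let $d=2$, and regard $\omega$ as an angle. We may assume that $R$ is large. For an arc $\tau$, let $w_\tau$ and $v_\tau$ be the waves \eqref{model} formed with $1_\tau f_k$ and $1_\tau g_l$, and put $\|f\|_\tau^2:=\sum_k\|f_k\|_{L^2(\tau)}^2$.

\begin{lemma}\label{angular}
Let $\tau,\tau'$ be arcs of length at most $10^{-2}$ with $\operatorname{diam}(\tau\cup\tau')\leq\frac{3\pi}4$. Put
\[
\vartheta:=\max\{R^{-1/2},\operatorname{diam}(\tau\cup\tau')\},\qquad\vartheta_0:=\max\{R^{-1/2},\dist(\tau,\tau')\}.
\]
Then
\[
\int_{\T\times B}|w_\tau|^{8/3}|v_{\tau'}|^2\,dxdt\lesssim R^{\frac23+\ve}\,\frac{\vartheta}{\vartheta_0}\,\|f\|_\tau^{8/3}.
\]
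\end{lemma}

\begin{proof}
We may assume that the $f_k$ are supported in $\tau$, the $g_l$ in $\tau'$, and that $\|f\|_\tau=1$. Fix $\chi\in C_c^\infty(2B)$ with $\chi\geq1_B$. Spatial norms and inner products are taken in $L^2(\chi\,dx)$. By H\"older's inequality it is enough to prove
\begin{equation}\label{two}
\iint\chi|w|^2|v|^2\lesssim R^\ve\vartheta_0^{-1},\qquad\iint\chi|w|^4|v|^2\lesssim R^{2+\ve}\vartheta^3\vartheta_0^{-1}.
\end{equation}

\emph{Step 1: the first bound.} We claim that
\begin{equation}\label{bil}
\|T_kf_k\,T_lg_l\|^2\lesssim\vartheta_0^{-1}\|f_k\|_{L^2}^2\|g_l\|_{L^2}^2 .
\end{equation}
If $\vartheta_0=R^{-1/2}$, this follows from \eqref{frost2} and Lemma \ref{basic} (ii). Otherwise we expand the square and meet the phase
\[
k\big(\phi(x,\omega_1)-\phi(x,\omega_1')\big)+l\big(\phi(x,\omega_2)-\phi(x,\omega_2')\big)=p_1\psi_1+p_2\psi_2 .
\]
Here $p_1=k(\omega_1-\omega_1')$, $p_2=l(\omega_2-\omega_2')$, and $\psi_i(x)$ is the average of $\pt_\omega\phi(x,\cdot)$ between $\omega_i'$ and $\omega_i$. If $\vartheta\geq\frac1{10}$, the vectors $\nabla\psi_1$ and $\nabla\psi_2$ are uniformly linearly independent. If $\vartheta<\frac1{10}$, write $\psi_2-\psi_1=\lambda\psi_3$, where $|\lambda|\geq\vartheta_0$ and $\psi_3$ is a weighted average of $\pt_\omega^2\phi$ over the shortest arc containing $\tau\cup\tau'$. Then $\nabla\psi_1$ and $\nabla\psi_3$ are uniformly independent, and the phase is $(p_1+p_2)\psi_1+\lambda p_2\psi_3$.

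In both cases, nonstationary phase bounds the $x$-integral by $C(1+|p_1+p_2|+\vartheta_0|p_2|)^{-3}$. The integral of this over $(\omega_1',\omega_2')$ is $O(|kl|^{-1}\vartheta_0^{-1})$, so Schur's test proves \eqref{bil}. The first bound in \eqref{two} now follows from Plancherel's theorem in $t$ and Lemma \ref{arith} (iii).

\emph{Step 2: the second bound.} For $\mathbf k=(k_1,k_2,l)$ put
\[
G_{\mathbf k}:=T_{k_1}f_{k_1}\,T_{k_2}f_{k_2}\,T_lg_l,\qquad c_{\mathbf k}:=\|f_{k_1}\|_{L^2}\|f_{k_2}\|_{L^2}\|g_l\|_{L^2},
\]
as well as $n(\mathbf k)=k_1^2+k_2^2+l^2$ and $\kappa(\mathbf k)=k_1+k_2+l$. Since $|T_kf_k|^2\leq R\vartheta\|f_k\|_{L^2}^2$, \eqref{bil} gives
\begin{equation}\label{tri}
\|G_{\mathbf k}\|^2\lesssim R\vartheta\vartheta_0^{-1}c_{\mathbf k}^2 .
\end{equation}
We have to estimate $\sum_n\|\sum_{n(\mathbf k)=n}G_{\mathbf k}\|^2$. By Lemma \ref{arith} (iii), each inner sum has $O(R^{1+\ve})$ terms. This suffices if $\vartheta\gtrsim1$, so let $\vartheta$ be smaller than a suitable constant. We claim that
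\begin{equation}\label{orth}
|\langle G_{\mathbf k},G_{\mathbf k'}\rangle|\lesssim R^{-10}c_{\mathbf k}c_{\mathbf k'}\qquad\text{if }a:=\kappa(\mathbf k)-\kappa(\mathbf k')\text{ satisfies }|a|\geq R^{1+\ve}\vartheta^2 .
\end{equation}
The phase in this inner product is
\[
\Psi=\sum_{i=1}^2\big(k_i\phi(x,\omega_i)-k_i'\phi(x,\omega_i')\big)+l\phi(x,\omega_3)-l'\phi(x,\omega_3').
\]
Taylor expansion about $\omega_3$ yields
\[
\Psi=a\,\phi(x,\omega_3)+b\,\pt_\omega\phi(x,\omega_3)+O_{C^\infty}\big(R\vartheta^2+|l'||\omega_3-\omega_3'|^2\big),
\]
where $b=l'(\omega_3-\omega_3')+O(R\vartheta)$. The error is therefore $O(R\vartheta^2+\vartheta|b|)$, which is much smaller than $|a|+|b|$ however large $l$ and $l'$ are. The gradients of $\phi$ and $\pt_\omega\phi$ are uniformly independent, so nonstationary phase applies with $\Lambda=|a|+|b|\geq R^\ve$. Since $1+|l'||\omega_3-\omega_3'|\lesssim R(1+|b|)$, the $x$-integral is
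\[
O\big(R^{-20}|a|^{-1}(1+|l'||\omega_3-\omega_3'|)^{-2}\big).
\]
Integrating over the angles, we get $|\langle G_{\mathbf k},G_{\mathbf k'}\rangle|\lesssim R^{-18}|a|^{-1}|l/l'|^{1/2}c_{\mathbf k}c_{\mathbf k'}$. As $|l|\leq|l'|+|a|+2R$, this proves \eqref{orth}.

For a fixed $\mathbf k$, Lemma \ref{arith} (iii) shows that only $O(R^{1+2\ve}\vartheta^2)$ triples $\mathbf k'$ with $n(\mathbf k')=n(\mathbf k)$ are not covered by \eqref{orth}. Using \eqref{tri} for these and $\sum c_{\mathbf k}^2\leq1$, we obtain the second bound in \eqref{two} after renaming $\ve$.
\end{proof}

\begin{lemma}\label{loss}
We have $\int|w|^{8/3}d\mu\lesssim R^{\frac23+\ve}$.
\end{lemma}

\begin{proof}
Time translates of $v$ are model waves, so we may replace $d\mu$ by $1_B|v|^2dxdt$. Fix a large integer $J$ and put $H=\lceil R^{1/(2J)}\rceil$. Cut $\tau_0$ into $H$ equal arcs, and repeat this until there are $J$ generations. Arcs of the last generation have length at most $10^{-2}R^{-1/2}$. For an earlier arc $\tau$, single out at each point the child with the largest contribution, together with its neighbors. This gives
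\[
|w_\tau|\leq3\max_{\tau_1}|w_{\tau_1}|+H\max_{\tau_1,\tau_2}\min\{|w_{\tau_1}|,|w_{\tau_2}|\},
\]
where the maxima run over the children of $\tau$ and over pairs of distinct nonadjacent children. Iterating,
\begin{equation}\label{bn}
|w|^{8/3}\lesssim_JH^{8/3}\sum_{(\tau_1,\tau_2)}\min\{|w_{\tau_1}|,|w_{\tau_2}|\}^{8/3}.
\end{equation}
The sum contains all such pairs, and also the pairs $\tau_1=\tau_2$ from the last generation.

Fix a pair. Let $\tau$ be its parent, or $\tau=\tau_1$ if $\tau_1=\tau_2$. We partition the angular support of $v$ into $O(\log R)$ arcs $\tau'$ of length at most $10^{-2}$. Outside the concentric triple $3\tau$ we use arcs no longer than their distance to $\tau$. We cut $3\tau$ into $O(1)$ arcs, with one cut in the middle of the gap between $\tau_1$ and $\tau_2$ if these are different. For each $\tau'$, one of the pairs $(\tau_1,\tau')$ and $(\tau_2,\tau')$ then has $\vartheta/\vartheta_0\lesssim H$. By Lemma \ref{angular},
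\[
\int_{\T\times B}\min\{|w_{\tau_1}|,|w_{\tau_2}|\}^{8/3}|v|^2\lesssim HR^{\frac23+\ve}(\log R)^2\big(\|f\|_{\tau_1}^{8/3}+\|f\|_{\tau_2}^{8/3}\big).
\]
The last factor sums to $O(JH)$ over all pairs. In view of \eqref{bn}, it remains to take $J$ large.
\end{proof}

We now remove the loss.

\begin{lemma}\label{level}
For $D\geq1$ we have $\mu\{|w|>R/D\}\lesssim R^{-2}D^{\frac83+\ve}$.
\end{lemma}

\begin{proof}
Write $E=\{|w|>R/D\}$ and $X=\mu(E)$. Lemma \ref{regI} with $q=5$ gives $X\lesssim R^{-2}D^5$, so we may assume that $D$ is large. Let $\delta$ be as in Lemma \ref{major}. If $D>R^\delta$, the claim follows from Chebyshev's inequality and Lemma \ref{loss}, with $\ve\delta$ in place of $\ve$. So let $D\leq R^\delta$.

Choose $0\leq\beta\in C_c^\infty(0,2)$ with $\beta=1$ on $[\frac12,1]$. We have $(R/D)X\leq\int w\bar h\,d\mu$ with $h=1_Ew/|w|$. The Cauchy--Schwarz inequality in $(k,\omega)$ gives
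\begin{equation}\label{TT}
\frac{R^2X^2}{D^2}\leq\iint_{E\times E}|\Gamma(t-t',x,x')|\,d\mu\,d\mu',\qquad\Gamma:=\int_{\Sp^1}\sum_kk\,\beta(k/R)e^{-ik^2(t-t')+ik\psi(\omega)}d\omega,
\end{equation}
where $\psi(\omega)=\phi(x,\omega)-\phi(x',\omega)$. We claim that
\begin{equation}\label{ker}
|\Gamma|\lesssim R\,(1+R|x-x'|)^{-1/2}\,\Phi(t-t').
\end{equation}
By Lemma \ref{arith} (ii), the sum over $k$ is $O(R\Phi)$, and as a function of $\psi$ it has a primitive of size $O(\Phi)$. This proves \eqref{ker} if $\rho:=|x-x'|\leq1/R$. Otherwise, note that $\psi/\rho$ is a small perturbation of a cosine. It has two critical points, $|\psi''|\lesssim\rho$, and $|\psi'|/\rho$ is comparable to the distance to these points. Arcs of length $\eta=(R\rho)^{-1/2}$ around them contribute $O(\eta R\Phi)$. One integration by parts bounds the rest by $C\Phi/(\rho\eta)$. This gives \eqref{ker}.

For each dyadic $\rho\in[1/R,1]$, take a boundedly overlapping family of squares $\Box$ of side $O(\rho)$ such that any two points at distance at most $\rho$ lie in a common square. Put $e_\Box(t):=\int_{\Box\cap B}1_EU\,dx$, so that $\sum_\Box\|e_\Box\|_{L^1}\lesssim X$. We claim that
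\begin{equation}\label{e2}
\|e_\Box\|_{L^2}\lesssim D^\ve\min\{X^{1/2},\rho\}.
\end{equation}
The first bound holds because $e_\Box\lesssim1$ by \eqref{mass}. For the second, \eqref{U} and \eqref{mass} give $\|e_\Box\|_{L^r}\lesssim R^{1-2/r}\rho$ for $r>2$. Interpolate this with $\|e_\Box\|_{L^1}\lesssim R^{-2}D^5$. If $\frac12=\lambda+\frac{1-\lambda}r$, the result is $\|e_\Box\|_{L^2}\lesssim D^{5\lambda}\rho\,(R\rho)^{-\lambda}$. Taking $r$ close to $2$ proves \eqref{e2}.

Combining \eqref{TT}, \eqref{ker}, Lemma \ref{major} and \eqref{e2}, we arrive at
\begin{align*}
\frac{R^2X^2}{D^2}&\lesssim\sum_\rho R(R\rho)^{-1/2}\sum_\Box\iint\Phi(t-t')e_\Box(t)e_\Box(t')\,dtdt'\\
&\lesssim D^{2\ve}R^{1/2}X\sum_\rho\rho^{-1/2}\min\{X^{1/2},\rho\}+\frac{R^2X^2}{D^3}
\ \lesssim\ D^{2\ve}R^{1/2}X^{5/4}+\frac{R^2X^2}{D^3}.
\end{align*}
The last term can be absorbed, as $D$ is large. Hence $X^{3/4}\lesssim R^{-3/2}D^{2+2\ve}$, which is the claim after renaming $\ve$.
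\end{proof}

Since $|w|\lesssim R$, summing Lemma \ref{level} over dyadic $D$ gives $\int|w|^qd\mu\lesssim R^{q-2}$ for $q>\frac83$. This completes the proof of \eqref{goal}.

\subsection{Main multilinear estimate}

\begin{proof}[Proof of Proposition \ref{trace}]
We first show that, for all $q>\alpha_d$,
\begin{equation}\label{dyadic}
\int_{I\times M}(w_R^*)^q\,\mathbf v^2\,dxdt\lesssim R^{\frac{qd}2-2}\|w_R\|_V^q .
\end{equation}
We normalize $\|w_R\|_V=1$. The maps $w\mapsto w_R^*$ and $v\mapsto\mathbf v$ are sublinear and act at each time separately, so we can use the triangle inequality in either factor.

\emph{Step 1: $w$ and $v$ are free solutions.} By \eqref{spec}, $-\Delta=\mathcal L+\mathcal E$, where $\mathcal L=\sum k^2\Pi_k$ and $\mathcal E$ is bounded and commutes with $\mathcal L$. Expanding $e^{-it\mathcal E}$ in a power series, we may replace $e^{it\Delta}$ by $e^{-it\mathcal L}$. By density we may assume that $v$ has finitely many spectral components.

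Cover $M$ by finitely many balls $B$ as in Section \ref{sec:osc}, and let $r_1$ be small compared with their radii. By \eqref{sob}, we may replace $w_R^*$ by $|R^{-|\gamma|}\pt^\gamma w_R(x+h/R)|$, and similarly for $v_N^*$. These operations preserve the form \eqref{repf} near $\overline B$, with a fixed loss in $A$. Indeed, for $k\leq R$ the factors $e^{\pm ik(\phi(x+h/R,\omega)-\phi(x,\omega))}$ are bounded in $C^\infty$.

Next we cut off the amplitudes $g^\pm(x,\omega)$ in $x$ and expand them in Fourier series in $x$. For large $A$, this writes each factor on $B$ as an absolutely convergent sum of model waves multiplied by unimodular functions of $x$. If $d=2$, we first split the amplitudes of $w$ into arcs $\tau_0$, and then apply Lemma \ref{rep} to $v$ with $\Omega$ concentric with $\tau_0$. For the terms of $w$ involving $T_{-k}$ we replace $\phi$ by $-\phi$. Now \eqref{dyadic} follows from \eqref{goal}.

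\emph{Step 2: $w$ is free and $\|v\|_V\leq1$.} We use a logarithmic interpolation in the spirit of \cite{HHK}, on each level set separately. Step 1 with $q=5$ and $\mathbf v=w_R^*$, together with \eqref{bern}, gives $\int_I\|w_R^*(t)\|_{L^\infty}^7dt\lesssim R^{\frac{7d}2-2}$. Hence the projection of $E_D:=\{w_R^*>R^{d/2}/D\}$ to the time axis has measure $O(R^{-2}D^7)$.

Fix $q_0\in(\alpha_d,q)$ and decompose $v=\sum v^{(n)}$ as in Lemma \ref{V} (i). We can use either Step 1 with exponent $q_0$ on each free piece of $v^{(n)}$, or the bound on the time projection. This gives
\[
\int_{E_D}(\mathbf v^{(n)})^2\,dxdt\lesssim R^{-2}\min\{D^{q_0},4^{-n}D^7\}.
\]
Summing the square roots over $n$, we get $\int_{E_D}\mathbf v^2\lesssim R^{-2}D^{q_0}\log^2(2D)$ for $D\geq1$. Since $w_R^*\lesssim R^{d/2}$, summation over dyadic $D$ proves \eqref{dyadic}.

\emph{Step 3: the general case.} Put $d\mu=\mathbf v^2dxdt$ and decompose $w_R=\sum w^{(n)}$ by Lemma \ref{V} (i). Step 2 gives $\|(w^{(n)})_R^*\|_{L^q(\mu)}\lesssim R^{s(q)}4^{n/q}2^{-n}$. This is summable because $q>2$, and \eqref{dyadic} follows.

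\emph{Step 4: summation over $R$.} Choose $\alpha_d<q_-<q<q_+$ with $\frac2q=\frac1{q_-}+\frac1{q_+}$. Let $\ell^p_a$ be the sequence space with norm $\|R^ac_R\|_{\ell^p}$. By \eqref{dyadic}, the linear map
\[
(c_R)\mapsto\sum_{R:\,w_R\neq0}c_R\,w_R^*/\|w_R\|_V
\]
is bounded from $\ell^1_{s(q_\pm)}$ to $L^{q_\pm}(\mu)$. Since $s(q_-)\neq s(q_+)$, real interpolation with parameters $(\frac12,q)$ shows that it is bounded from $\ell^q_{s(q)}$ to $L^q(\mu)$, see \cite[Thms. 5.2.1 and 5.6.1]{BL}. Take $c_R=\|w_R\|_V$ and use $\ell^2\subset\ell^q$.
\end{proof}

\section{Nonlinear estimates}

If $u\in Y^s(I)$, then $|u|\leq W[u]$ almost everywhere. Corollary \ref{Z}, applied with $\mathbf v$ a multiple of $|u|$ and with $\mathbf v$ constant, shows that $F(u)\in L^1(I\times M)$. Thus each $P_K\mathcal IF(u)$ is well defined and continuous in time.

\begin{lemma}\label{nl}
For $u\in Y^s(I)$ and all $K$,
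\begin{equation}\label{nlK}
\|P_K\mathcal IF(u)\|_V\lesssim\|u\|_Z^\alpha\sum_N\min\{1,(N/K)^\sigma\}\|u_N\|_V .
\end{equation}
Consequently $\|\mathcal IF(u)\|_{Y^s}\lesssim\|u\|_Z^\alpha\|u\|_{Y^s}$.
\end{lemma}

\begin{proof}
Let $\|v\|_V\leq1$ and put $\tilde v_K=K^m(1-\Delta)^{-m/2}v_K$, so that $\|\tilde v_K\|_V\lesssim1$. With $G=F(u_{\leq K})$ we have
\[
\int F(u)\overline{v_K}=\int\big(F(u)-G\big)\overline{v_K}+\int(G-S_KG)\overline{v_K}+\int K^{-m}(1-\Delta)^{m/2}S_KG\;\overline{\tilde v_K}.
\]
Clearly $|F(u)-G|\lesssim W[u]^\alpha\sum_{N>K}u_N^*$. Together with Lemma \ref{chain}, this gives
\[
\Big|\int F(u)\overline{v_K}\Big|\lesssim\sum_N\min\{1,(N/K)^\sigma\}\int W[u]^\alpha\,u_N^*\,(|v_K|+|\tilde v_K|).
\]
By the Cauchy--Schwarz inequality and the definition of $Z$, the last integral is $O(\|u\|_Z^\alpha\|u_N\|_V)$. Lemma \ref{V} (ii) now yields \eqref{nlK}. The second claim follows from Schur's test, since $0<s<\sigma$.
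\end{proof}

\begin{lemma}\label{diff}
For $u,u'\in Y^s(I)$,
\[
\|\mathcal I(F(u)-F(u'))\|_V\lesssim\big(\|u\|_Z^\alpha+\|u'\|_Z^\alpha\big)\|u-u'\|_V .
\]
\end{lemma}

\begin{proof}
We have $|F(u)-F(u')|\lesssim(W[u]^\alpha+W[u']^\alpha)|u-u'|$. Test this against $v_{\leq K}$ with $\|v\|_V\leq1$, and use the Cauchy--Schwarz inequality and Lemma \ref{V} (ii). Then let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Following \cite[Sec. 7]{Luo}, we keep the iterates bounded in $Y^s$ and measure their distance at the $L^2$-level.

\begin{lemma}\label{complete}
For $f\in H^s$, $\eta>0$ and $I=[0,T]$, the set
\[
\mathcal K:=\{u\in C(I;L^2):\|u-e^{it\Delta}f\|_{Y^s(I)}\leq\eta\}
\]
is complete in the metric $\|u-u'\|_{V(I)}$.
\end{lemma}

\begin{proof}
A Cauchy sequence converges in the Banach space $V\cap C(I;L^2)$. Each dyadic piece then converges in $V$, and the limit lies in $\mathcal K$ by Fatou's lemma.
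\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $C_0$ be larger than the constants in Lemmas \ref{nl} and \ref{diff} and in the weighted estimate at the end of this proof. We choose $\eta$, $T$ and $\mathcal U$ so that
\begin{equation}\label{small}
C_0\|u\|_Z^\alpha\leq\tfrac14,\qquad C_0\|u\|_Z^\alpha\|u\|_{Y^s}\leq\eta\qquad\text{for all }f\in\mathcal U,\ u\in\mathcal K .
\end{equation}
Let $\mathcal U$ be the ball of radius $\eta\leq1$ about $u_0$. Then $\|u\|_{Y^s}\lesssim A:=1+\|u_0\|_{H^s}$ on $\mathcal K$. If $s>s_*$, take $\eta=1$. By Corollary \ref{Z}, \eqref{small} holds for some $T=T(A)$.

If $s=s_c$, Corollary \ref{Z} lets us choose, for each $\eta$, a time $T$ with $\|e^{it\Delta}u_0\|_Z\leq\eta$. Then $\|u\|_Z\lesssim\eta$ on $\mathcal K$. Since $\alpha>1$ in this case, \eqref{small} holds when $\eta$ is small in terms of $A$. Finally, for a small datum $f\neq0$, both inequalities in \eqref{small} hold with $T=1$ and $\eta=\|f\|_{H^s}$.

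By Lemmas \ref{nl} and \ref{diff}, the map $u\mapsto e^{it\Delta}f\mp i\,\mathcal IF(u)$ sends $\mathcal K$ into itself and contracts distances by the factor $\frac12$. Its fixed point is a solution in $C(I;H^s)\cap Y^s(I)$. For two data in $\mathcal U$, Lemma \ref{diff} gives
\begin{equation}\label{lip}
\|u-u'\|_V\leq2\|f-f'\|_{L^2}.
\end{equation}
For small data, \eqref{tangent} follows from Lemma \ref{nl} and Corollary \ref{Z}.

\emph{Uniqueness.} Suppose that two solutions in $C(I;H^s)\cap Y^s(I)$ agree at a time $t_0<T$. By Corollary \ref{Z}, their $Z$-norms are small on a short interval starting at $t_0$. By Lemma \ref{diff} they agree there. Hence they agree on $I$.

\emph{Continuity.} Let $f^j\to f$ in $\mathcal U$, and let $u^j$ and $u$ be the corresponding solutions. We use a standard frequency envelope argument. Fix $0<\delta<\sigma-s$, and for $L\geq1$ put $a_K=K^s\min\{1,(K/L)^\delta\}$. Then $a_K/a_N\leq\max\{(K/N)^s,(K/N)^{s+\delta}\}$. By \eqref{nlK} and Schur's test, uniformly in $L$,
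\[
\big\|a_K\|u^j_K\|_V\big\|_{\ell^2}\leq\big\|a_K\|f^j_K\|_{L^2}\big\|_{\ell^2}+C_0\|u^j\|_Z^\alpha\,\big\|a_K\|u^j_K\|_V\big\|_{\ell^2}.
\]
The last term is absorbed by \eqref{small}. Since $\{f^j\}$ is precompact in $H^s$, the first term on the right tends to zero as $L\to\infty$, uniformly in $j$. So the high frequencies of the $u^j$ are uniformly small in $Y^s$. The low frequencies converge by \eqref{lip}. Therefore $u^j\to u$ in $Y^s$, and hence in $C(I;H^s)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We now work on the unit sphere $\Sp^d\subset\R^{d+1}$. We assume \eqref{picard} and show that $s\geq s_*$. The first step is to see that a trace inequality is also necessary. Let $\gamma$ be the great circle in the $(x_1,x_2)$-plane.

\begin{lemma}\label{nec}
If \eqref{picard} holds, then $\int_0^T\!\int_\gamma|e^{it\Delta}f|^\alpha\lesssim\|f\|_{H^s}^\alpha$ for all $f\in C^\infty(\Sp^d)$.
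\end{lemma}

\begin{proof}
Normalize $\|f\|_{H^s}=1$ and put $w=e^{it\Delta}f$. Let $g$ be a spherical harmonic with $\|g\|_{H^s}=1$, so that $\|g\|_{H^{-s}}=\|g\|_{L^2}^2$, and put $z=e^{it\Delta}g$. Apply \eqref{picard} to $f+g$ and to $f$, and pair the difference with $g$. This gives
\[
\operatorname{Re}\int_0^T\!\!\int_{\Sp^d}\big(F(w+z)-F(w)\big)\bar z\,dxdt\lesssim\|g\|_{L^2}^2 .
\]
For complex numbers $a,b$ we have
\[
2\operatorname{Re}\big[(F(a)-F(b))\overline{(a-b)}\big]=(|a|^\alpha+|b|^\alpha)|a-b|^2+(|a|^\alpha-|b|^\alpha)(|a|^2-|b|^2),
\]
which is at least $|b|^\alpha|a-b|^2$. Hence $\int_0^T\!\int|w|^\alpha|g|^2\lesssim\|g\|_{L^2}^2$. Let $g$ be a multiple of $(x_1+ix_2)^n$. As $n\to\infty$, the measures $|g|^2dx/\|g\|_{L^2}^2$ converge weakly to the normalized length measure on $\gamma$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use three test functions. The first two are of the kind that saturate the restriction estimates of \cite{BGT07}.

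The $L^2$-normalized multiple of $(x_1+ix_2)^k$ has modulus $\sim k^{(d-1)/4}$ on $\gamma$. Lemma \ref{nec} gives $s\geq\frac{d-1}4\geq\frac14$.

Next, let $Z_k(x,y)$ be the reproducing kernel of the spherical harmonics of degree $k$, so that $Z_k(x,x)\sim k^{d-1}$. Under rotations of the $(x_1,x_2)$-plane, these harmonics split into at most $2k+1$ weight spaces. Fix $x_0\in\gamma$. The reproducing kernel of one weight space is then $\gtrsim k^{d-2}$ at $(x_0,x_0)$. That space contains an $L^2$-normalized function $f$ with $|f(x_0)|^2\gtrsim k^{d-2}$, and $|f|$ is constant on $\gamma$. Lemma \ref{nec} gives $s\geq\frac{d-2}2$.

Finally, let $f=\sum_{R<k\leq2R}Z_k(\cdot,x_0)$ and $w=e^{it\Delta}f$. Then $w(0,x_0)=\|f\|_{L^2}^2\sim R^d$, $|\nabla w|\lesssim R^{d+1}$ and $|\pt_tw|\lesssim R^{d+2}$. So $|w|\gtrsim R^d$ on a subset of $[0,T]\times\Sp^d$ of measure $\gtrsim R^{-d-2}$. Pairing \eqref{picard} with $f$, we obtain
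\[
R^{d(\alpha+2)-d-2}\lesssim\int_0^T\!\!\int_{\Sp^d}|w|^{\alpha+2}\,dxdt\lesssim\|f\|_{H^s}^{1+\alpha}\|f\|_{H^{-s}}\sim R^{\alpha s+\frac{d(\alpha+2)}2}.
\]
Letting $R\to\infty$ gives $s\geq s_c$. Altogether $s\geq s_*$.
\end{proof}

\end{document}
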